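\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[a4paper,margin=1.15in]{geometry}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Qbar}{\overline{\Q}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\dv}{div}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Infinite families of newforms\\ with a fixed rationality field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cowan and Martin conjectured that there are $O(X^{1-d/6+\varepsilon})$ weight 2 newforms of degree $d$ and squarefree level at most $X$. We disprove this by showing that the count for $d=6$ grows at least like a positive power of $X$. The same holds for $d=2,3,4$. We also construct infinitely many geometrically simple abelian varieties of dimension 9 with real multiplication over $\Q$, and infinitely many modular building blocks of dimension 8. All of these come from cyclic covers of an elliptic curve branched at two conjugate points.
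\end{abstract}

\maketitle

\section{Introduction}

Let $f\in S_2(\Gamma_0(N))$ be a newform. Its rationality field $K_f$ is the totally real field generated by its Fourier coefficients, and its degree is $d=[K_f:\Q]$. The associated abelian variety $A_f/\Q$ has dimension $d$ and has real multiplication (RM) by $K_f$, defined over $\Q$. A basic question is which fields occur infinitely often. For $d=2$ this concerns rational points on Hilbert modular surfaces, and counting such newforms is one motivation for the generic genus 2 curves with RM found by Cowan, Frengley and Martin \cite{CFM}.

For larger $d$ one expects few examples. Let $\mathcal C_d(X)$ be the number of newforms of degree $d$ and squarefree level at most $X$. On the basis of a random model and extensive data, Cowan and Martin \cite[Conjecture~1.1]{CM} conjectured that
\begin{equation}\label{eq:conj}
\mathcal C_d(X)=O(X^{1-d/6+\varepsilon})\quad\text{for every }\varepsilon>0 .
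\end{equation}
They also note that they know of no proof that $\mathcal C_d(X)$ is unbounded for any $d>1$.

In this paper we prove that it is unbounded for $d=2,3,4,6$, and that \eqref{eq:conj} is false. Write $F_n=\Q(\zeta_n+\zeta_n^{-1})$.

\begin{thm}\label{thm:squarefree}
Let $F$ be one of the fields $F_5$, $F_7$, $F_{15}$, $F_{21}$, which have degrees $2$, $3$, $4$, $6$. There is a $\delta>0$ such that, as $X\to\infty$,
\[
\#\{N\le X \text{ squarefree}: K_f=F\text{ for some newform } f\in S_2(\Gamma_0(N))\}\gg X^{\delta}.
\]
\end{thm}

\begin{cor}
The conjecture \eqref{eq:conj} fails for $d=6$.
\end{cor}

\subsection{Degrees larger than 6}
For $d\ge7$ the bound \eqref{eq:conj} predicts finiteness. Cowan and Martin consider it plausible that the bound extends to all levels if non-CM forms are counted up to quadratic twist \cite[Remark~1.3]{CM}. The finiteness fails as soon as five fixed primes may divide the level more than once, and it fails for forms without inner twists.

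\begin{thm}\label{thm:nine}
There are infinitely many newforms $f\in S_2(\Gamma_0(N))$, no two of which are twists of each other, such that:
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $K_f=F_{27}$, which has degree $9$;
\item $A_f$ is geometrically simple, with $\End(A_{f,\Qbar})\otimes\Q=F_{27}$;
\item $p^2\nmid N$ for every prime $p\notin\{2,3,7,37,433\}$.
\end{enumerate}
\end{thm}

For a non-CM newform $f$ on $\Gamma_1(N)$, the variety $A_{f,\Qbar}$ is isogenous to a power of a simple abelian variety, called the building block of $f$. Its isogeny class does not change when $f$ is twisted.

\begin{thm}\label{thm:eight}
Infinitely many pairwise non-isogenous abelian varieties over $\Qbar$, of dimension $8$ and with endomorphism algebra $F_{40}$, are building blocks of weight $2$ newforms.
\end{thm}

\begin{rem}
We do not decide whether $\mathcal C_d(X)$ is bounded for $d=5$ or for any $d\ge7$. Our proof gives no numerical value for $\delta$.
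\end{rem}

\subsection{An outline of the proofs}
A character of order $n$ of the fundamental group of a twice-punctured elliptic curve $E$ has two-dimensional cohomology. This gives an abelian variety of dimension $\varphi(n)/2$ with RM by $F_n$. The RM is defined over $\Q$ essentially when the character is Galois invariant. We write $n=me$, where $e$ is the order of the local monodromy, and obtain invariance from two independent sources:
\begin{enumerate}
\item a subgroup $\mu_m\subset E$, which exists for $m\le 10$ and $m=12$;
\item branch points which are conjugate over $\Q(\zeta_e)$, which is possible when $\varphi(e)\le2$.
\end{enumerate}
The orders multiply, so $n$ can be well beyond Mazur's bound. For fixed $E$, the invariant characters are parametrized by a torsor under a quadratic twist of $E$. Hence one point on the torsor and one point of infinite order give infinitely many examples.

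When $\gcd(m,e)=1$ the torsor is trivial, and we can make the branch points collide $p$-adically at all troublesome primes. This forces toric reduction there and leads to squarefree levels. The growth in Theorem~\ref{thm:squarefree} then comes from a rational curve on a quadratic twist of the elliptic modular surface of level $m$. For $m=7$ this is a K3 surface.

\subsection{Further remarks}
For $e=2$ our construction is essentially that of Mestre \cite{Mes}, who obtained curves with RM from isogenies of elliptic curves. The same case underlies the local systems of Lam and Litt \cite{LL}. RM arising from dihedral and metacyclic covers of the line was studied in general by Ellenberg \cite{Ell}; see also \cite{TTV,Boy}. Over $\C$, our covers are degenerations of his dihedral covers with six branch points. What is new here is the descent to $\Q$ for $e>2$, the control of the level, and the rational points of Section~\ref{sec:points}.

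Without a squarefree condition, \cite[Proposition~1.4]{CM} gives lower bounds $X^{1/3}$ and $X^{2/7}$ for the number of twist classes with rationality field $\Q(\sqrt5)$ and $\Q(\sqrt2)$. We know of no earlier infinite family of geometrically simple abelian varieties of a fixed dimension $d\ge7$ with RM of degree $d$ defined over $\Q$.

\section{Background}

We write $G_k$ for the absolute Galois group of $k$, and $\End^0$ for $\End\otimes\Q$.

\subsection{Real multiplication and newforms}\label{sec:modular}
Let $F$ be a totally real field of degree $d$, and let $A/\Q$ be an abelian variety of dimension $d$ with $F\subset\End^0_\Q(A)$. At a prime $p$ of good reduction, let $a_p(A)\in F$ be the $F$-linear trace of Frobenius. By \cite{Rib} and \cite{KW}, $A$ is isogenous to a power of $A_f$ for a newform $f$ of weight 2 and trivial character, with $K_f\subset F$ and $a_p(f)=a_p(A)$. The field $K_f$ is generated by the $a_p(A)$ with $p$ outside any given finite set. It equals $F$ if and only if $A$ is simple over $\Q$.

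We call $A$ \emph{potentially toric} at $p$ if its semistable reduction over a finite extension of $\Q_p$ has nonzero toric part. The reduction is then a torus, since $F$ acts on the rational character group. We use the same term over any number field.

\begin{lemma}\label{lem:twist}
Let $S$ be a finite set of primes. Suppose that $A$ is semistable or potentially toric at every $p\notin S$. Then $f$ has a quadratic twist whose level $N$ satisfies, for $p\notin S$, that $v_p(N)=1$ if $A$ is potentially toric at $p$ and $v_p(N)=0$ otherwise.
\end{lemma}

\begin{proof}
We use local--global compatibility \cite{Car}. If $A$ is potentially toric at $p$, the local component of $f$ is the Steinberg representation twisted by a character $\xi_p$. We have $\xi_p^2=1$ because the central character is trivial. At the other primes outside $S$ the reduction is good. Twist $f$ by the Dirichlet character $\prod_p\xi_p|_{\Z_p^\times}$.
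\end{proof}

We also need two further results.

\begin{thm}[Ribet, Pyle \cite{Pyl}, with \cite{KW}]\label{thm:pyle}
Let $B/\Qbar$ be an abelian variety such that $\End^0(B)$ is a totally real field $F$ of degree $\dim B$. If $B$ is $F$-linearly isogenous to each of its Galois conjugates, then $B$ is the building block of a weight $2$ newform.
\end{thm}

\begin{thm}[Cadoret--Tamagawa \cite{CT}]\label{thm:CT}
Let $W$ be a smooth geometrically connected curve over a number field $k$, let $\mathcal A\to W$ be an abelian scheme, and let $\ell$ be a prime. For all but finitely many $w\in W(k)$, the image of $G_k$ acting on $V_\ell\mathcal A_w$ is open in the image of $\pi_1(W,w)$.
\end{thm}

\subsection{Elliptic curves containing $\mu_m$}\label{sec:mu}
Let $E'/k$ be an elliptic curve with a rational point $Q$ of order $m$. Put $E=E'/\langle Q\rangle$, and let $\phi\colon E\to E'$ be the dual of the quotient map. The Weil pairing with $Q$ identifies $\ker\phi$ with $\mu_m$.

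Let $K$ be $\Q(i)$ or $\Q(\sqrt{-3})$. By Najman \cite{Naj}, the torsion subgroup of an elliptic curve over $K$ is on Mazur's list or is one of $(\Z/4)^2$, $(\Z/3)^2$, $\Z/3\times\Z/6$. Suppose $k=\Q$ and $m\in\{5,7,9,10\}$. Then $E'(K)_{\rm tors}$ is $\langle Q\rangle$, or else $m=5$ and it is cyclic of order $10$. In either case it consists of rational points. Hence
\begin{equation}\label{eq:najman}
\text{every point of } E'(K)\setminus E'(\Q)\text{ has infinite order.}
\end{equation}

\section{The abelian variety associated to a cyclic cover}\label{sec:construction}

Fix $m\ge3$ and $e\in\{2,3,4,6\}$. Put $n=me$, $G=\Z/n$ and $F=F_n$.

\subsection{The construction}\label{sec:cover}
Let $E$ be an elliptic curve over an algebraically closed field of characteristic 0, and let $T\in E$ have order $m$. For $R\in E$ put
\[
D(R)=eR-T .
\]
Assume that $D(R)\ne O$. Choose $P$ with $2P=D(R)$, and let $U=E\setminus\{P,-P\}$. Since $2mP=nR$, there is a function $g$ with
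\begin{equation}\label{eq:g}
\dv g=m(P)-m(-P)-n(R)+n(O).
\end{equation}
It defines a class $[g]\in H^1(U,\mu_n)$. We write $[g]=\chi\otimes\zeta_n$ with $\chi\colon\pi_1(U)\to G$.

The values of $\chi$ on small loops around $P$ and $-P$ are opposite elements of order $e$. The reduction of $\chi$ modulo $m$ is unramified. It corresponds to the point $2P-eR=-T$, so it has order $m$. Thus $\chi$ is surjective, and it defines a connected $G$-cover $Y\to E$ of smooth projective curves.

Replacing $P$ by $P+S$ with $S\in E[2]$ translates \eqref{eq:g} by $S$, up to $n$ times a principal divisor. So the curve $Y$ with its $G$-action does not depend on the choice of $P$.

Let $\gamma$ be the automorphism of $Y$ given by $1\in G$, and fix $y_0\in Y$ above $O$. From \eqref{eq:g} we get $[-1]^*[g]=-[g]$. Hence $[-1]$ has a unique lift $\iota$ fixing $y_0$, and it satisfies $\iota^2=1$ and $\iota\gamma\iota=\gamma^{-1}$. With $\Phi_n$ the cyclotomic polynomial, define
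\[
B=\bigl(\ker \Phi_n(\gamma)\bigr)^0\subset\Jac(Y),\qquad A=A(R)=(1+\iota)B .
\]

If $\psi$ is a faithful character of $G$, then $\psi\circ\chi$ is nontrivial at both punctures. The $\psi$-part of $H^1(Y)$ therefore has dimension 2, minus the Euler characteristic of $U$. So $\dim B=\varphi(n)$. The algebra $\Q(\zeta_n)\oplus\Q(\zeta_n)\iota\cong M_2(F)$ acts on $B$ up to isogeny. It follows that $A$ has dimension $[F:\Q]$, that $F$ acts on $A$, and that $B$ is $F$-linearly isogenous to $A^2$. In particular $(Y,G)$ determines $A$ up to $F$-linear isogeny.

\subsection{Fields of definition}
Let $K=\Q(i)$ if $e=4$, and $K=\Q(\sqrt{-3})$ otherwise. Let $\eta\colon G_\Q\to\{\pm1\}$ be the character of $K$, and let $\omega$ be the cyclotomic character modulo $n$. Then $\omega\equiv\eta\pmod e$, so we may write
\[
\omega(\sigma)=\eta(\sigma)+e\,\kappa(\sigma),\qquad \kappa(\sigma)\in\Z/m .
\]

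Now let $E$ be defined over a field $k$ of characteristic 0, and suppose that $T$ generates a copy of $\mu_m$. This means $\sigma T=\omega(\sigma)T$ for $\sigma\in G_k$. Let
\[
E^\eta(k)=\{Z\in E(\bar k):\sigma Z=\eta(\sigma)Z\text{ for all }\sigma\in G_k\}
\]
be the group of rational points of the quadratic twist. We call $R\in E(\bar k)$ \emph{admissible} if
\begin{equation}\label{eq:adm}
\sigma R=\eta(\sigma)R+\kappa(\sigma)T\quad\text{for all }\sigma\in G_k .
\end{equation}
The admissible points, if there are any, form a coset of $E^\eta(k)$. If $R$ is admissible, then $D(R)\in E^\eta(k)$ by direct substitution.

\begin{prop}\label{prop:descent}
Let $R$ be admissible, with $D(R)\neq O$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $A$ is $F$-linearly isogenous to each of its $G_k$-conjugates.
\item If $P\in E^\eta(k)$, then the cover $Y\to E$, the point $y_0$, and the automorphisms $\gamma$ and $\iota$ can be defined over $k$. So can $A$ and its action of $F$.
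\end{enumerate}
\end{prop}

\begin{proof}
Fix $\sigma\in G_k$, and abbreviate $\eta(\sigma)$, $\kappa(\sigma)$, $\omega(\sigma)$ to integers $\eta$, $\kappa$ and $\omega=\eta+e\kappa$. We have $\sigma P=\eta P+S$ with $S\in E[2]$, and $S=O$ in case (ii). After translation by $S$, the divisor of $\sigma g$ is
\[
\eta m\bigl((P)-(-P)\bigr)-n\bigl((\sigma R)-(O)\bigr)
\]
up to $n$ times a principal divisor. Subtracting this from $\dv(g^\omega)$ leaves $n$ times
\[
\kappa\bigl((P)-(-P)\bigr)-\omega\bigl((R)-(O)\bigr)+(\sigma R)-(O).
\]
This divisor is principal, because by \eqref{eq:adm} its sum in $E$ is
\[
\kappa(eR-T)-(\eta+e\kappa)R+\eta R+\kappa T=O .
\]
Thus $\sigma[g]=\omega[g]$. Since $\sigma\zeta_n=\zeta_n^\omega$, we conclude that $\sigma\chi=\chi$. So $Y^\sigma\cong Y$ as curves with $G$-action, which proves (i).

In case (ii) the curve $U$ is defined over $k$, and the point $O$ gives a splitting $\pi_1(U)=\pi_1(U_{\bar k})\rtimes G_k$. Being invariant, $\chi$ extends to a character of $\pi_1(U)$ which is trivial on $G_k$. This defines $Y$, $\gamma$ and $y_0$ over $k$. The lift $\iota$ is defined over $k$ because it is unique.
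\end{proof}

The same construction works in families. Suppose that $k$ is the function field of a smooth curve $W$, over which $E$ has good reduction and $2P$ does not meet $O$. \'Etale locally on $W$, we can choose $g$ with relative divisor \eqref{eq:g}. A connected pointed cover has no nontrivial automorphisms, so the resulting pointed covers glue. Hence $(Y,\gamma,\iota)$ extends to a smooth proper family over $W$, whose fibres are the covers attached to the specialized data.

\begin{rem}\label{rem:coprime}
Suppose $\gcd(m,e)=1$, and choose $e'$ with $ee'\equiv1\pmod m$. Then $e'T$ is admissible and $D(e'T)=O$. For $Z\in E^\eta(k)$ of infinite order we may therefore take
\[
R=e'T+2Z,\qquad P=eZ
\]
in Proposition~\ref{prop:descent}(ii). We write $Y_Z$ and $A_Z$ for the resulting curve and abelian variety.
\end{rem}

\subsection{The endomorphism algebra}

\begin{prop}\label{prop:end}
Let $E$ and $T$ be defined over a number field $k$. Then $\End^0(A(R)_{\bar k})=F$ for all but finitely many $R\in E(k)$.
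\end{prop}

\begin{proof}
Let $W$ be the curve of pairs $(R,P)$ with $2P=D(R)\ne O$. By the Mordell--Weil theorem, there is a number field $k'\supset k(\zeta_n)$ over which the components of $W$ are defined, and over which all points of $W$ above $E(k)$ are rational. The covers form a family over $W_{k'}$. We study its monodromy at a complex point.

\emph{Two Dehn twists.} There is a nonseparating simple loop $a\subset U$ such that $\chi(a)$ generates $G$. Indeed, first choose $a$ so that $\chi(a)$ is a unit modulo $m$. Sliding $a$ repeatedly across a puncture changes $\chi(a)$ by any multiple of $m$, and one of these values is a unit modulo $n$.

Cutting $E$ along $a$ gives an annulus containing $\pm P$. Draw a core circle through both points. It is the union of two arcs $I_0$, $I_1$ joining them. Let $c_j$ be the boundary of a thin neighbourhood of $I_j$. Then $\chi(c_j)=0$, so $c_j$ lifts to $n$ disjoint curves $h\tilde c_j$ on $Y$, indexed by $h\in G$. Let $\tau_j$ be the product of the Dehn twists about these curves. On $H_1(Y,\Q)$ it acts as $1+\nu_j$, where
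\[
\nu_j(x)=\sum_{h\in G}\langle x,h\tilde c_j\rangle\,h\tilde c_j,\qquad \nu_j^2=0 .
\]

After translation by $P$, our family of twice-marked elliptic curves is pulled back from the family $(E;D,O)$ along the finite \'etale map $D\colon W\to E\setminus\{O\}$. Moving $D$ along $I_j$, once around $O$, and back gives the Dehn twist about $c_j$. A power of this loop lifts to $W$, and its monodromy on $Y$ is a power of $\tau_j$ times an element of $G$. So the monodromy group contains a positive power of $\tau_j$. In particular $\nu_j$ commutes with $\gamma$ and $\iota$. It therefore acts $F$-linearly on $H_1(A,\Q)\cong F^2$.

\emph{The trace of their product.} Let $\psi$ be a faithful character of $G$. On the $\psi$-part of $H_1(Y,\C)$, the formula for $\nu_j$ gives
\[
\operatorname{tr}(\nu_0\nu_1)=-\Bigl|\sum_{h\in G}\langle\tilde c_1,h\tilde c_0\rangle\,\psi(h)\Bigr|^2 .
\]
The sum has one term, a signed root of unity, for each point of $c_0\cap c_1$. There are four such points, one near each puncture on each side of the core circle.

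Put $\alpha=\psi\chi(a)$, and let $\beta$ be the value of $\psi\chi$ on a small loop around $P$. The two intersection points near $P$ are the corners of a bigon containing $P$, so their terms have ratio $-\beta^{\pm1}$. The two points on either side of the core circle are joined by an arc of $c_0$ and an arc of $c_1$. These arcs form a loop isotopic to $a$, so the terms have ratio $-\alpha^{\pm1}$, with the same exponent on both sides. The sum therefore factors, and
\[
t:=\operatorname{tr}(\nu_0\nu_1)=-|1-\beta|^2\,|1-\alpha|^2 .
\]
Here $|1-\beta|^2\in\{1,2,3,4\}$ and $\alpha$ has order $n$. So $t$ is nonzero and generates $F$.

\emph{Conclusion.} On $H_1(A,\Q)\cong F^2$ we have $\nu_0\nu_1+\nu_1\nu_0=t$. Since $t\neq0$, the operators $1,\nu_0,\nu_1,\nu_0\nu_1$ are linearly independent over $F$. Hence $\nu_0$ and $\nu_1$ generate $M_2(F)$ as a $\Q$-algebra.

By Theorem~\ref{thm:CT}, outside a finite subset of $W(k')$, every geometric endomorphism of $A$ commutes with an open subgroup of the $\ell$-adic monodromy group. It then commutes with positive powers of $\tau_0$ and $\tau_1$, hence with $\nu_0$ and $\nu_1$. So it lies in $F$.
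\end{proof}

\section{Reduction of the covers}\label{sec:reduction}

Call a semistable curve with $G$-action \emph{degenerate} if a faithful character of $G$ occurs in $H^1(\Gamma,\C)$, where $\Gamma$ is its dual graph. The toric part of the reduction of a Jacobian has character group $H_1(\Gamma,\Z)$. So if $Y$ has degenerate stable reduction at a prime, then $B$ has a toric part there, and $A$ is potentially toric.

\subsection{Tame primes}

\begin{lemma}\label{lem:tame}
Let $\mathcal O$ be a strictly henselian discrete valuation ring in which $6n$ is invertible, with fraction field $L$ of characteristic $0$. Suppose that $E$, $P$, the $G$-cover $Y$ and $y_0$ are defined over $L$. Suppose also that $E$ has a Weierstrass model over $\mathcal O$ whose special fibre $E_0$ is smooth or nodal, and that $P$ reduces to a smooth point $\bar P\in E_0$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
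\item If $2\bar P\ne O$, then $A$ is semistable. It has good reduction if $E_0$ is smooth.
\item If $2\bar P=O$, then $Y$ has degenerate stable reduction.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the stable model of the marked curve $(E;P,-P)$. Since $|G|$ is invertible, after a finite Galois extension $L'/L$ its normalization in $Y$ is semistable, and the special fibre $Y_0$ is an admissible $G$-cover \cite{LiL,ACV}. In particular this cover is \'etale away from the nodes and the marked points.

(i) Here the stable model is the Weierstrass model, and $O$ is an unmarked smooth point of $E_0$. The group $\operatorname{Gal}(L'/L)$ acts on $Y_0$ over $E_0$ and commutes with $G$. It fixes the reduction of $y_0$, hence the whole fibre above $O$. As $E_0$ is irreducible, every component of $Y_0$ meets this fibre. An automorphism over $E_0$ which fixes an \'etale point is the identity on the component through that point. So the action on $Y_0$ is trivial.

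It follows that $G_L$ acts unipotently on $H^1(Y_{\bar L},\Q_\ell)$, and trivially if $Y_0$ is smooth. The latter holds when $E_0$ is smooth. The criteria of Grothendieck and of N\'eron--Ogg--Shafarevich give (i).

(ii) Now the special fibre of the stable model is $E_0$ together with a rational tail, attached at $\bar P$ and carrying both marked points. The local monodromies at the marked points are opposite. So the cover is unramified above the node joining the tail to $E_0$, and $G$ permutes the nodes above it simply transitively. Each component above the tail has stabilizer of order $e$.

Let $H$ be the stabilizer of a connected component of the preimage of $E_0$. Since $Y_0$ is connected, $H$ and the subgroup of order $e$ generate $G$. As $m>1$, this forces $H\ne0$.

In the dual graph $\Gamma$, contract each connected component of the preimage of $E_0$ to a vertex. We obtain a bipartite graph $\Gamma'$ with $H^1(\Gamma')\subset H^1(\Gamma)$. Its edges form one free orbit, and all its vertices have nontrivial stabilizer. A faithful character thus occurs once in its $1$-cochains and does not occur in its $0$-cochains. So it occurs in $H^1(\Gamma',\C)$.
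\end{proof}

\subsection{Arbitrary primes}
At the primes dividing $n$ we avoid computing wild reductions by working close to the boundary.

\begin{lemma}\label{lem:open}
Let $\mathcal Y\to W$ be a family of stable curves with $G$-action over a variety $W/\Qbar_p$. The set of $w\in W(\Qbar_p)$ for which $\mathcal Y_w$ has degenerate stable reduction is $p$-adically open. It contains every $w$ for which $\mathcal Y_w$ is itself degenerate.
\end{lemma}

\begin{proof}
Fix $w_0$. Take a basis of the tricanonical forms on the stable model of $\mathcal Y_{w_0}$ over $\overline\Z_p$, and extend it to a basis for the family near $w_0$. This embeds the nearby fibres in a fixed projective space, with $G$ acting through matrices. Both the Hilbert point and these matrices vary continuously with $w$.

The Hilbert scheme is projective over $\Z$, so for $w$ close to $w_0$ their reductions are constant. The flat closure of $\mathcal Y_w$ then has the same stable special fibre as that of $\mathcal Y_{w_0}$, with the same $G$-action. This proves openness.

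For the last assertion, note that the dual graph of $\mathcal Y_w$ is obtained from that of its stable reduction by contracting a $G$-stable set of edges. Its $H^1$ therefore injects into that of the reduction.
\end{proof}

\begin{cor}\label{cor:near}
In the setting of Remark~\ref{rem:coprime}, with $k=\Q$, let $p$ be any prime. Then $Y_Z$ has degenerate stable reduction at $p$ whenever $Z$ is sufficiently close to $O$ in the $p$-adic topology.
\end{cor}

\begin{proof}
Over $\Qbar_p$, the curves $Y_Z$ form a family over a punctured Zariski neighbourhood of $O$ in $E$. After a finite base change it extends to a family of stable curves with $G$-action. Apply Lemma~\ref{lem:tame}(ii) to the local rings at the points above $O$, which have residue characteristic 0. It shows that the fibres at these points are degenerate. A point close to $O$ lifts to a point close to one of them, so Lemma~\ref{lem:open} applies.
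\end{proof}

\section{Rational points on the parameter spaces}\label{sec:points}

Throughout this section $E$ and $\phi$ are obtained from $(E',Q)$ as in Section~\ref{sec:mu}, and $T$ is a generator of $\ker\phi$.

\subsection{Rational curves for $m=5$ and $m=7$}

\begin{prop}\label{prop:curves}
Let $m\in\{5,7\}$ and $K=\Q(\sqrt{-3})$. There are a non-isotrivial semistable elliptic curve $E/\Q(s)$ containing $\mu_m$ and a point $Z_0\in E^\eta(\Q(s))$, such that $E$ has good reduction at $s=\infty$ and $Z_0(\infty)$ has infinite order.
\end{prop}

\begin{proof}
The universal curve over $X_1(m)$ is semistable. It is given by
\[
E'\colon y^2+(1-c)xy-by=x^3-bx^2,\qquad Q=(0,0),
\]
where $b=c=t$ for $m=5$, and $b=t^3-t^2$, $c=t^2-t$ for $m=7$. Completing the square gives
\[
\bigl(2y+(1-c)x-b\bigr)^2=\bigl((1-c)x-b\bigr)^2+4x^2(x-b).
\]
For $m=5$ and $x=-1$ the right side is $-(4t+3)$. For $m=7$ and $x=-t^2$ it is $t^6(t^2-8t+4)$. So we obtain a point of $E'^\eta$ over the function field of the conic
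\[
4t+3=3w^2\quad(m=5),\qquad\qquad t^2-8t+4=-3w^2\quad(m=7).
\]

These conics contain the points $(t,w)=(6,3)$ and $(4,2)$ respectively. Parametrize each conic by $s$, so that this point is $s=\infty$. The fibre of $E'$ there is smooth. Since $w\neq0$, our point specializes to a point of $E'(K)\setminus E'(\Q)$, which has infinite order by \eqref{eq:najman}. Let $Z_0$ be the image of our point in $E$.
\end{proof}

\subsection{The case $(m,e)=(9,3)$}

\begin{prop}\label{prop:27}
Let $(m,e)=(9,3)$ and
\[
E'\colon y^2-83xy-1392384\,y=x^3-21756\,x^2,\qquad Q=(0,0).
\]
For a suitable generator $T$, the curve $E/\Q$ has infinitely many admissible points.
\end{prop}

\begin{proof}
The discriminant of $E'$ is $-84^9\cdot37^3\cdot433$, and $3Q=(9408,790272)$ has order 3. The functions
\[
h_1=x^2-64y,\qquad h_2=y-132x+451584,\qquad h_3=x-9408
\]
have divisors $3(Q)+(-3Q)-4(O)$, $3(3Q)-3(O)$ and $(3Q)+(-3Q)-2(O)$. So $h=h_1^3h_2/h_3^3$ has divisor $9(Q)-9(O)$. Its leading coefficient at $O$, with respect to $x/y$, is $\pm1$.

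It follows that $h\circ\phi=\theta^9$ for some $\theta\in\Q(E)$. For $S\in\ker\phi$ we have $\theta(X+S)=\langle S\rangle\theta(X)$, where $\langle\,\cdot\,\rangle\colon\ker\phi\to\mu_9$ is the Weil pairing isomorphism.

Consider the point
\[
R'=\bigl(-7936,\ 256(1433+2971\sqrt{-3})\bigr)\in E'^\eta(\Q).
\]
It has infinite order by \eqref{eq:najman}, so $E^\eta(\Q)$ is infinite. It remains to find one admissible point.

Put $\zeta_3=(-1+\sqrt{-3})/2$, $\pi=(29+9\sqrt{-3})/2$ and $\rho=2+3\sqrt{-3}$. Then
\begin{align*}
h_1(R')&=2^{14}(2411-2971\sqrt{-3})=-2^{15}\zeta_3^2\,\pi\rho^3,\\
h_2(R')&=2^{8}(7289+2971\sqrt{-3})=2^9\zeta_3\,\bar\pi^3,\\
h_3(R')&=-17344=-2^6\pi\bar\pi .
\end{align*}
Hence $h(R')=\zeta_3\beta^9$ with $\beta=16\rho\in K$. Choose $\zeta_{27}$ with $\zeta_{27}^9=\zeta_3$, and choose $T$ with $\langle T\rangle=\zeta_{27}^3$. Let $R\in\phi^{-1}(R')$ be the point with $\theta(R)=\zeta_{27}\beta$.

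For $\sigma\in G_\Q$ we have $\sigma R=\eta(\sigma)R+S_\sigma$ with $S_\sigma\in\ker\phi$. If $\eta(\sigma)=1$, applying $\theta$ gives
\[
\langle S_\sigma\rangle=\zeta_{27}^{\omega(\sigma)-1}=\langle T\rangle^{\kappa(\sigma)}.
\]
If $\eta(\sigma)=-1$, it gives
\[
\langle S_\sigma\rangle=\frac{\zeta_{27}^{\omega(\sigma)}\bar\beta}{\theta(-R)}=\langle T\rangle^{\kappa(\sigma)}\cdot\frac{\beta\bar\beta}{\theta(R)\theta(-R)} .
\]
The function $\theta(X)\theta(-X)$ is even and invariant under $\ker\phi$, so it lies in $\Q(x\circ\phi)$. Its value at $R$ is therefore rational. The last fraction is then a rational ninth root of unity, so it equals 1. In both cases $S_\sigma=\kappa(\sigma)T$, and $R$ is admissible.
\end{proof}

\subsection{The case $(m,e)=(10,4)$}

\begin{prop}\label{prop:40}
Let $(m,e)=(10,4)$ and
\[
E'\colon y^2=x(x^2-17375\,x+75644928),\qquad Q=(8208,57456).
\]
Then $E/\Q$ has infinitely many admissible points.
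\end{prop}

\begin{proof}
This is the member $t=-3$ of the family $F_{10}^t$ in \cite[Section~2]{HLP}. The point $Q$ has order 10, and $5Q=(0,0)$. The point $R'=(-1250,\,351650\,i)$ lies in $E'^\eta(\Q)$ and has infinite order by \eqref{eq:najman}. So again it suffices to find one admissible point.

Let $E''=E'/\langle5Q\rangle$, and let $T''$ generate the kernel of the dual isogeny $E''\to E'$. The pullback of $x$ to $E''$ is $\theta^2$, where $\theta\in\Q(E'')$ is odd and changes sign under translation by $T''$. Take $R''\in E''$ above $R'$, so that $\theta(R'')=\pm25\sqrt{-2}$.

Write $\sigma R''=\eta(\sigma)R''+j_\sigma T''$. Applying $\theta$ shows that $(-1)^{j_\sigma}=\sigma(\sqrt2)/\sqrt2$. This sign is $1$ exactly when $\omega(\sigma)\equiv\pm1\pmod 8$, that is, when $\kappa(\sigma)$ is even. Hence
\[
\sigma R''=\eta(\sigma)R''+\kappa(\sigma)T'' .
\]

Write $T=T_2+T_5$ with $T_2$, $T_5$ of orders 2 and 5. The quotient map $\lambda\colon E''\to E$ has degree 5 and sends $T''$ to $T_2$. We also have
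\[
\sigma(-T_5)=-\bigl(\eta(\sigma)+4\kappa(\sigma)\bigr)T_5=\eta(\sigma)(-T_5)+\kappa(\sigma)T_5 .
\]
So $\lambda(R'')-T_5$ is admissible.
\end{proof}

\section{Newforms with a fixed rationality field}

\subsection{Proof of Theorem~\ref{thm:squarefree}}
Take $(m,e)=(5,2)$, $(7,2)$, $(5,3)$ or $(7,3)$, so that $F=F_n$ is $F_5$, $F_7$, $F_{15}$ or $F_{21}$ respectively. Let $E$ and $Z_0$ be as in Proposition~\ref{prop:curves}.

\emph{Step 1: the exceptional primes.} Fix a minimal Weierstrass equation for $E$ over $\Q[s]$, with discriminant $\Delta(s)$. After replacing $Z_0$ by a multiple, we may assume that it meets the identity component of every fibre.

Spreading out, we find a finite set $S\supset\{2,3,5,7\}$ with the following property. For $p\notin S$ and any $p$-integral value of $s$, the equation is $p$-integral with smooth or nodal reduction, and $Z_0(s)$ reduces to a smooth point. Indeed, the locus where this fails is closed in the affine line over a localization of $\Z$, and it has empty generic fibre. The smooth points form a group, so the same $S$ works for every multiple of $Z_0$.

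\emph{Step 2: one good fibre.} For each $p$ the group $E_\infty^\eta(\Q_p)$ is profinite. So there is a $j_0\geq1$ such that all multiples of $j_0Z_0(\infty)$ are as close to $O$ as we wish, at every $p\in S$. By Corollary~\ref{cor:near} and Proposition~\ref{prop:end}, we can choose a multiple $Z$ of $j_0Z_0$ such that:
\begin{itemize}
\item $Y_{Z(\infty)}$ has degenerate stable reduction at every $p\in S$;
\item $A_{Z(\infty)}$ has geometric endomorphism algebra $F$.
\end{itemize}

Put $P=eZ$. By Remark~\ref{rem:coprime} we obtain a family of curves $Y_s$ and abelian varieties $A_s$ over a Zariski neighbourhood $W$ of $\infty$ in $\PP^1_\Q$. The family, together with $\gamma$ and $\iota$, spreads out to a smooth proper family near the section $\infty$ of $\PP^1_{\Z[1/M_0]}$ for some $M_0$. By Section~\ref{sec:modular} there is a finite set $S_1$ of primes, disjoint from $S$ and not dividing $M_0$, such that the $a_p(A_\infty)$ with $p\in S_1$ generate $F$.

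\emph{Step 3: nearby fibres.} Let $M$ be a high power of the product of the primes in $S\cup S_1$. For positive integers $r$ put $s_r=r+1/M$, omitting the finitely many $r$ with $s_r\notin W$. Then $s_r$ is $p$-adically close to $\infty$ for $p\mid M$, and is $p$-integral for all other $p$. If the power is high enough, the following hold for every $r$.
\begin{itemize}
\item For $p\in S$, the variety $A_{s_r}$ is potentially toric, by Lemma~\ref{lem:open}.
\item For $p\in S_1$, the curves $Y_{s_r}$ and $Y_\infty$ have the same good reduction, with the same automorphisms. Hence $a_p(A_{s_r})=a_p(A_\infty)$.
\item For $p\nmid M$, the variety $A_{s_r}$ is semistable or potentially toric. This follows from Step 1 and Lemma~\ref{lem:tame}, since $K$ is unramified at $p$.
\end{itemize}
By the second property, the newform attached to $A_{s_r}$ has rationality field $F$. By Lemma~\ref{lem:twist} it has a quadratic twist $f_r$ of squarefree level $N_r$, and $K_{f_r}=F$. The primes dividing $N_r$ are exactly those at which $A_{s_r}$ is potentially toric.

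\emph{Step 4: counting the levels.} Write $x(2P)=u(s)/v(s)$, where $u,v\in\Z[s]$ are coprime in $\Q[s]$. We claim that $v$ is not constant. Let $c>0$ be the holomorphic Euler characteristic of the elliptic surface. A nonzero section $P'$ meeting all identity components has height $2c+2(P'\cdot O)$ by \cite{Shi}. So $P$ has height at least $2c$, and $2P$ has height at least $8c$. Thus $2P$ meets the zero section. It does not do so at $s=\infty$, where it has infinite order. This proves the claim.

Put $w_r=M^{\deg v}v(s_r)$, a nonconstant integer polynomial in $r$. For $p$ outside a fixed finite set, $2P(s_r)$ reduces to $O$ if and only if $p\mid w_r$. By Lemma~\ref{lem:tame} there is therefore an integer $M_1\ge 1$, independent of $r$, such that:
\begin{enumerate}[label=(\alph*)]
\item every prime dividing $N_r$ divides $M_1$, or $w_r$, or the numerator of $\Delta(s_r)$;
\item every prime dividing $w_r$ divides $M_1N_r$.
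\end{enumerate}
By (a), there is a constant $C$ such that $N_r\le H^C$ and $|w_r|\le H^C$ whenever $r\le H$ and $H$ is large.

For any $\varepsilon>0$, the number of positive integers up to $z$ whose prime factors all divide $q$ is at most
\[
z^\varepsilon\prod_{p\mid q}(1-p^{-\varepsilon})^{-1}\ll_\varepsilon(zq)^\varepsilon .
\]
Apply this with $z=H^C$ and $q=M_1N$. By (b), a given level $N$ equals $N_r$ for at most $O(H^{1/2})$ values $r\le H$. Hence there are $\gg H^{1/2}$ distinct levels $N_r\le H^C$. The theorem follows with $\delta=1/(2C)$. \qed

\subsection{Proofs of Theorems~\ref{thm:nine} and \ref{thm:eight}}

\begin{lemma}\label{lem:classes}
Let $\mathcal R$ be an infinite set of admissible points on an elliptic curve $E/\Q$. Then $\End^0(A(R)_{\Qbar})=F$ for all but finitely many $R\in\mathcal R$, and these varieties lie in infinitely many $\Qbar$-isogeny classes.
\end{lemma}

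\begin{proof}
Admissible points are defined over $K(\zeta_n)$, so Proposition~\ref{prop:end} gives the first claim. By the Mordell--Weil theorem, all the corresponding points $P$ are defined over one number field $k\supset K(\zeta_n)$.

Suppose there were only finitely many isogeny classes. Then outside a finite set $\Sigma$ of primes of $k$, none of the varieties would be potentially toric. Enlarge $\Sigma$ to contain the primes dividing $6n$ and the bad primes of $E$. By Lemma~\ref{lem:tame}(ii), the infinitely many points $D(R)$ would all be $\Sigma$-integral. This contradicts Siegel's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nine}]
Let $E$ be as in Proposition~\ref{prop:27}. If $R_1$ is admissible, then so is $R=10R_1$, because $10T=T$. Moreover $D(R)=10D(R_1)$, so we may take $P=5D(R_1)\in E^\eta(\Q)$.

By Proposition~\ref{prop:descent}(ii) and Lemma~\ref{lem:classes}, we obtain infinitely many abelian varieties $A/\Q$ of dimension 9, pairwise non-isogenous over $\Qbar$, with
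\[
\End^0_\Q(A)=\End^0(A_{\Qbar})=F_{27}.
\]
By Section~\ref{sec:modular}, each is isogenous to $A_f$ for a newform $f$ with trivial character and $K_f=F_{27}$. No two of these forms are twists of each other, since their building blocks are not isogenous.

The curve $E$ has good reduction outside $S=\{2,3,7,37,433\}$. By Lemma~\ref{lem:tame}, each $A$ is semistable or potentially toric at every $p\notin S$. By Lemma~\ref{lem:twist}, a quadratic twist of $f$ satisfies (iii). Quadratic twisting preserves (i) and (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eight}]
Proposition~\ref{prop:40} and Lemma~\ref{lem:classes} give infinitely many pairwise non-isogenous abelian varieties over $\Qbar$ of dimension $\varphi(40)/2=8$, with endomorphism algebra $F_{40}$. By Proposition~\ref{prop:descent}(i), each is $F_{40}$-linearly isogenous to its conjugates. Now apply Theorem~\ref{thm:pyle}.
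\end{proof}

\section{On larger degrees}

By Mazur's theorem \cite{Maz}, an elliptic curve over $\Q$ contains $\mu_m$ only if $m\le10$ or $m=12$. Since $e\le 6$, our construction cannot go beyond degree 12. That degree corresponds to $n=72$, where we have not found an admissible point.

The proof of Theorem~\ref{thm:squarefree} starts from an admissible point with $D(R)=O$. For $n=27$ or $n=40$ such a point would generate a copy of $\mu_n$ in $E$, so none exists. This is why we do not obtain squarefree levels in degrees 8 and 9. Two parts of the picture proposed in \cite{CM} therefore remain open.

\begin{question}
Is $\mathcal C_d(X)$ unbounded for some $d\ge7$? Is there a $d_0$ such that each degree $d\geq d_0$ is attained by only finitely many twist classes of newforms $f$ with $A_f$ geometrically simple?
\end{question}

\end{document}
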